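\documentclass[a4paper, leqno, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step~#1}.}
\title{Beyond the Sziklai bound for plane curves over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-Hermitian plane curve of degree $d<q$ over $\F_q$ containing no $\F_q$-line has at most $d(q-\sqrt{q-d})$ rational points, and we find all curves of degree $d\le q-2$ attaining this bound. We also give two bounds that take the structure of the field into account.
\end{abstract}

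\section{Introduction}
Let $C$ be a plane curve of degree $d$ over $\F_q$, possibly singular or reducible, no component of which is an $\F_q$-line. Let $N_q(C)$ be the number of points of $\PP^2(\F_q)$ on $C$. Sziklai \cite{szi} conjectured that
\begin{equation}\label{sziklai}
N_q(C)\le (d-1)q+1 .
\end{equation}
Apart from one quartic over $\F_4$, Homma and Kim proved this for $d=q+1$ in \cite{hk1}, for $d=q$ and for nonsingular curves in \cite{hk2}, and in general in \cite{hk3}. The bound is sharp for $d=2$, $\sqrt q+1$, $q-1$, $q$, $q+1$ and $q+2$.

This leaves the long interval $\sqrt q+1<d<q-1$. There the St\"ohr--Voloch bound $d(d+q-1)/2$ \cite{sv} covers Frobenius classical curves, and the Hefez--Voloch formula $d(q-d+2)$ \cite{hv} covers nonsingular Frobenius nonclassical ones. For singular Frobenius nonclassical curves, however, $d(q-d+2)$ is only a lower bound \cite{bh}.

Our first result covers the whole interval with no assumption on singularities. For $q=s^m$ with $m\ge3$, let $D_s$ be the curve of degree $q-s^2$ defined by
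\[
\begin{vmatrix}X&Y&Z\\X^s&Y^s&Z^s\\X^q&Y^q&Z^q\end{vmatrix}
\Bigg/
\begin{vmatrix}X&Y&Z\\X^s&Y^s&Z^s\\X^{s^2}&Y^{s^2}&Z^{s^2}\end{vmatrix}=0 .
\]
These curves were studied by Borges \cite{bor}. The case $m=3$ is the Dickson--Guralnick--Zieve curve \cite{gkt}.

\begin{itheorem}\label{T1}
Let $2\le d\le q-1$. If $C$ is not a Hermitian curve of degree $\sqrt q+1$, then
\begin{equation}\label{main}
N_q(C)\le d\bigl(q-\sqrt{q-d}\,\bigr).
\end{equation}
For $d\le q-2$, equality holds if and only if $C$ is projectively equivalent over $\F_q$ to one of the curves $D_s$.
\end{itheorem}

The bound (\ref{main}) is smaller than (\ref{sziklai}) whenever $\sqrt q+1<d<q-1$, and it gives the exact maximum of $N_q(C)$ in all the degrees $q-s^2$ above. For $d=q-1$ the two bounds agree, and the extremal curves are described in \cite{fs}. We also show that the maximum for $d=q-2$ is $(q-2)^2+1$ when $q\ge16$ (Proposition~\ref{qminus2}).

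The next two theorems depend on the field. Write $q=p^n$ with $p$ prime, and put $\rho=p^{\lfloor n/2\rfloor}$.

\begin{itheorem}\label{T2}
If $2\le d\le q-1$, then
$\displaystyle N_q(C)\le \frac{d\,(d+\rho(q-1))}{\rho+1}$.
\end{itheorem}

For prime $q$ this is the known bound of \cite{sv,cv}.

\begin{itheorem}\label{T3}
Let $r$ be the largest order of a subfield of $\F_q$ with $r^3\le q$, and let $r=1$ if there is no such subfield. Put $A_q=\sqrt q-3$ if $q$ is a square, and $A_q=\frac13\sqrt{pq}$ otherwise. If $2\le d\le q-1$, then
\[
N_q(C)\le d\left(q-\min\left\{A_q,\ \frac{q-d}{r+9}\right\}\right).
\]
\end{itheorem}

Section~\ref{Sec_ex} gives curves that come close to each term of this minimum. We do not claim that the constants $3$, $\frac13$ and $9$ are optimal, and we do not determine the exact maximum of $N_q(C)$ for every degree.

\section{Reduction to absolutely irreducible curves}
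For a curve $C$ of degree $d$, put
\[
t=t(C)=q-d,\qquad a=a(C)=q-\frac{N_q(C)}d .
\]
The inequalities of the three theorems then read
\[
a\ge\sqrt t,\qquad a\ge\frac{t+\rho}{\rho+1},\qquad
a\ge\min\Bigl\{A_q,\frac t{r+9}\Bigr\}.
\]
For $t\ge1$, each right-hand side is nondecreasing in $t$ and is at most $t$.

\begin{proposition}\label{conj}
If $C$ is irreducible over $\F_q$ but not absolutely irreducible, then $a>t$.
\end{proposition}

\begin{proposition}\label{red}
It suffices to prove Theorems~\ref{T1}--\ref{T3} for absolutely irreducible curves.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{conj}]
As in \cite[Section~2]{hk2}, every $\F_q$-point lies on all the conjugate components. These have degree at most $d/2$, so $N_q(C)\le d^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{red}]
By Proposition~\ref{conj}, we need only consider a curve with at least two $\F_q$-irreducible components $\Gamma_i$, listed with multiplicity. Let $d_i=\deg\Gamma_i$. Then $da\ge\sum d_i\,a(\Gamma_i)$ and $t(\Gamma_i)>t$, which settles Theorems~\ref{T2} and~\ref{T3}.

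A Hermitian curve has $a=\sqrt q-1$. So $a(\Gamma_i)>\sqrt t$ for all $i$, unless $q$ is a square and $d\le2\sqrt q-1$. In that case (\ref{sziklai}) gives $d_i\,a(\Gamma_i)\ge q-1$, whence
$da\ge2q-2\ge(2\sqrt q-1)\sqrt q>d\sqrt t$.
Thus (\ref{main}) holds strictly for $C$.
\end{proof}

\section{Estimates in terms of the Frobenius order}
In this section $C:F=0$ is absolutely irreducible over $\F_q$, with $2\le d\le q$. We write $\x=(X,Y,Z)$. Powers of a triple are taken entrywise, and $\cdot$ and $\times$ are the scalar and vector products. The entries of $\x\times\x^q$ vanish simultaneously only at the $\F_q$-points, and they generate the maximal ideal at each of them.

Let $l$ be the line joining a general point $P\in C$ to its Frobenius image. The intersection multiplicity $\nu=\nu(C)=i(l.C;P)$ is the \emph{Frobenius order} of $C$. It is $1$ or a power of $p$ \cite{sv,hv}, and $\nu+1\le d$ by B\'ezout's theorem. The following lemma is well known.

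\begin{lemma}\label{gauss}
If $\nu>1$, there is a triple $z\neq0$ of rational functions on $C$ such that $z^\nu$ is proportional to $\x\times\x^q$. For every $\nu$, the tangent line at a nonsingular $\F_q$-point meets $C$ there with multiplicity at least $\nu+1$.
\end{lemma}

\begin{proof}
We may assume $\nu>1$. Take affine coordinates $x,y$ over $\F_q$ with $x$ separating. Then $y^q-y=y'(x^q-x)$, and the Hasse derivatives $D^{(j)}y$ vanish for $1<j<\nu$. Applying $D^{(j)}$ for $1\le j<\nu$ gives
\[
-D^{(j)}y=(x^q-x)D^{(j)}y'-D^{(j-1)}y' .
\]
Inductively $D^{(j)}y'=0$ for these $j$, so $y'$ is a $\nu$-th power. Hence so are the coordinates $(y',-1,y^q-y'x^q)$ of the tangent line. If the origin is a nonsingular point with tangent $y=0$, then $y'$ has order at least $\nu$ there, and so $y$ has order at least $\nu+1$.
\end{proof}

\begin{proposition}\label{basic}
We have
\begin{gather}
t\le a+\nu(a-1),\label{first}\\
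a\ge\varphi(\nu):=\frac{q\nu-1}{q+\nu+1}=\nu-\frac{\nu^2+\nu+1}{q+\nu+1}.\label{second}
\end{gather}
\end{proposition}

Note that $\varphi$ is increasing and that $\varphi(\sqrt q)=\sqrt q-1$.

\begin{proof}
For (\ref{first}) we extend the argument of \cite[Theorem~0.1]{sv}. Write $F(\x+\lambda\x^q)=\sum F_j\lambda^j$. Then $\deg F_j=d+j(q-1)$, and $F$ divides $F_j$ for $j<\nu$ but not for $j=\nu$. This construction commutes with coordinate changes over $\F_q$.

Let $P=(0,0,1)$ be an $\F_q$-point of $C$, and put $f=F(x,y,1)$. For $Z=1$ and $\mu=\lambda/(1+\lambda)$,
\[
F(\x+\lambda\x^q)=(1+\lambda)^d f\bigl(x+\mu(x^q-x),\,y+\mu(y^q-y)\bigr).
\]
So $F_\nu(x,y,1)$ is congruent modulo $f$ to
\[
G=\sum_{i+j=\nu}(D^{(i,j)}f)\,(x^q-x)^i(y^q-y)^j .
\]
This polynomial has no terms of degree less than $\nu$. Its part of degree $\nu$ is $\pm f_\nu$, where $f_\nu$ is the corresponding part of $f$. If $P$ is singular, then $i(G.C;P)\ge2\nu$. Otherwise the equation of the tangent divides $f_\nu$ by Lemma~\ref{gauss}, and $i(G.C;P)\ge\nu+1$. Therefore $(\nu+1)N_q(C)\le d(d+\nu(q-1))$, which is (\ref{first}).

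For (\ref{second}) we count tangents, as in \cite[Lemma~3.5]{hk2}. Add up $i(l.C;P)$ over all $\F_q$-lines $l$ and all $P\in C(\F_q)$. A line contributes at most $d$. A nonsingular point contributes at least $q+\nu+1$, and a singular point at least $2(q+1)$. Thus $(q+\nu+1)N_q(C)\le d(q^2+q+1)$.
\end{proof}

\begin{proposition}\label{genusprop}
Suppose $\nu>1$. Let $g$ be the geometric genus of $C$, and put $u=\sum_{P\in C(\F_q)}(m_P-1)$, where $m_P$ is the multiplicity of $P$. Then $d(a+1)\equiv u\pmod\nu$, and
\begin{gather}
\nu(2g-2)\le d\bigl(d+(\nu-1)a-\nu-2\bigr)-(\nu+1)u,\label{genus}\\
(4\nu+1)(N_q(C)-u-1)\le(4\nu^2+2q)g+4\nu q+q^2.\label{ihara}
\end{gather}
\end{proposition}

\begin{proof}
Let $S\subset\PP^2\times\PP^2$ be given by $z^\nu\cdot\x=z\cdot\x^{q/\nu}=0$. The differentials $z^\nu\cdot d\x$ and $\x^{q/\nu}\cdot dz$ of the two equations are everywhere independent. So $S$ is a smooth surface, and it is connected as an intersection of ample divisors. If $H,H'$ are the hyperplane classes of the two factors, then
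\[
H^2=\nu,\qquad K_S=(q/\nu-2)H+(\nu-2)H'.
\]

The closure $\Sigma$ of the graph of $\x\mapsto\x\times\x^q$ is the blow-up of $\PP^2$ at all $\F_q$-points. The map $(\x,z)\mapsto(\x,z^\nu)$ is a finite bijective morphism $\pi:S\to\Sigma$ of degree $\nu$. By Lemma~\ref{gauss}, the reduced preimage $C'$ of the strict transform $\hat C$ maps birationally to $\hat C$. Hence $\pi^*\hat C=\nu C'$, and
\[
\nu\,C'^2=d^2-\sum m_P^2\le d^2-N_q(C)-3u,\qquad H.C'=d,
\]
\[
\nu\,H'.C'=(q+1)d-\sum m_P=d(a+1)-u .
\]
The last equation gives the congruence, and $2g-2\le C'^2+K_S.C'$ gives (\ref{genus}).

For (\ref{ihara}) we use Ihara's argument \cite{iha}. Let $N_k$ be the number of $\F_{q^k}$-points of the normalization, so that $N_2\ge N_1\ge N_q(C)-u$. By Weil's theorem there are real numbers $\tau_1,\dots,\tau_g$ with $\sum\tau_i=q+1-N_1$ and $\sum\tau_i^2=2gq+q^2+1-N_2$. Now expand $\sum(2\nu+\tau_i)^2\ge0$.
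\end{proof}

\section{Vector fields attached to curves with many points}
By a \emph{vector field of degree $b$} we mean a triple $v=(v_0,v_1,v_2)$ of forms of degree $b$ over $\F_q$, taken modulo multiples of $\x$, such that the entries of $\x\times v$ are coprime. The common zeros of these entries are the \emph{singular points} of $v$. An $\F_q$-line $l\cdot\x=0$ is \emph{invariant} if $l\cdot v$ vanishes on it. Put
\[
\Delta_v=\det(\x,\x^q,v),
\]
a form of degree $q+b+1$.

\begin{lemma}\label{components}
If $b<q$, then $\Delta_v\ne0$. Each absolutely irreducible component $\Gamma$ of $\Delta_v=0$ contains at least $(q-b)\deg\Gamma$ nonsingular $\F_q$-points of $\Delta_v=0$. In particular $\Gamma$ is a simple component defined over $\F_q$, and $a(\Gamma)\le b$. The linear components are exactly the invariant lines.
\end{lemma}

\begin{proof}
We have $(\x\times\x^q)\times(\x\times v)=\Delta_v\,\x$. The two triples on the left have coprime entries and different degrees, so $\Delta_v\neq0$.

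On the normalization of $\Gamma$ we can write $\x\times\x^q=h\,(\x\times v)$, where $h$ is a rational section of $\mathcal O(q-b)$. It has at least $(q-b)\deg\Gamma$ zeros, counted with multiplicity. A zero must lie over an $\F_q$-point $P$. Moreover $v$ is nonsingular at $P$, because the entries of $\x\times\x^q$ generate the maximal ideal there. In affine coordinates $\pm\Delta_v=(x^q-x)V-(y^q-y)U$, where $U=v_0-xv_2$ and $V=v_1-yv_2$ do not both vanish at $P$. So $\Delta_v=0$ is nonsingular at $P$, and the zero of $h$ is simple.

Finally, $\x\times\x^q$ is proportional to $l$ along an $\F_q$-line $l\cdot\x=0$, which gives the last assertion.
\end{proof}

In the next two lemmas $C$ is as in Section~3. The first uses Schwarzenberger's Riemann--Roch argument for bundles of rank two \cite{sch}.

\begin{lemma}\label{existence}
Put $Q(\beta)=\beta^2+\beta+1-d(\beta-a)$, and suppose $Q(\beta)<0$ for some real $\beta\le(d-2)/2$. Then $F$ divides $\Delta_v$ for a vector field $v$ whose degree $b$ satisfies $a\le b<\beta$ and $Q(b)\ge0$.
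\end{lemma}

\begin{proof}
Let $\mathcal T=\mathcal O^3/\mathcal O(-1)\x$ on $\PP^2$. The image of the map
\[
\mathcal T\to\mathcal O_C(q+1),\qquad v\mapsto\det(\x,\x^q,v),
\]
has colength $N_q(C)$. Its kernel $E$ is locally free of rank two, with $c_1(E(k))=2k+1-d$ and
\[
\chi(E(k))=(k+1)(k+3)-d(a+k+1)+\tfrac12d(d-3).
\]
Comparing with $\chi=2+\frac12c_1(c_1+3)-c_2$, we find $c_2(E(k))=Q(k)$.

Let $k=\lfloor(d-1)/2\rfloor\geq\beta$. The function $Q$ decreases up to $k$, so $Q(k)<0$. As $c_1(E(k))\in\{0,-1\}$, we get $\chi(E(k))>0$, and Serre duality gives $h^2(E(k))\le h^0(E(k))$. Hence $h^0(E(k))>0$.

Take the least $b\le k$ for which $E(b)$ has a nonzero section $v$. This section has finitely many zeros, so $Q(b)\ge0$ and $b<\beta$. As a section of $\mathcal T(b)$ it does not vanish along $C$, because $b<d$. So $v$ is a vector field, and $a\le b$ by Lemma~\ref{components}.
\end{proof}

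We write $\partial_0,\partial_1,\partial_2$ for the partial derivatives with respect to $X,Y,Z$.

\begin{lemma}\label{power}
Suppose $\nu>1$ and $F\mid\Delta_v$, where $v$ has degree $b$ with $0<3b<d$. Then $v=w^\sigma$ modulo $\x$, where $\sigma>1$ is a power of $p$, and $w$ is a triple of forms of degree $e=b/\sigma$ such that the $w\times\partial_iw$ are not all zero. If $\sigma<\nu$, then $d\le(\sigma+2)b$.
\end{lemma}

\begin{proof}
Take $z$ as in Lemma~\ref{gauss}. On $C$, the triple $z^\nu$ represents the tangent line, and $z^\nu\cdot\x=z^\nu\cdot v=0$. So the derivation $\partial=\sum v_i\partial_i$ preserves the ideal $(F)$, and $z^\nu\cdot\partial v=0$ on $C$. The form $\det(\x,v,\partial v)$, which defines the extactic curve of \cite{per}, therefore vanishes on $C$. Its degree is $3b<d$, so it is zero.

In terms of the coprime polynomials $U,V$ above, which are nonzero since $b>0$, this says
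\[
U(UV_x+VV_y)=V(UU_x+VU_y).
\]
Thus $U\mid U_y$ and $V\mid V_x$. So $U_y=V_x=0$ and $U_x=V_y=:c$. Both partial derivatives of each entry of
\[
(U-cx,\,V-cy,\,-c)=(U,V,0)-c\,(x,y,1)
\]
vanish, so these entries are $p$-th powers. Hence this triple is proportional to $w^\sigma$ for a triple $w$ of coprime forms, where we take $\sigma$ maximal. By maximality the $w\times\partial_iw$ are not all zero. The entries of $\x\times w^\sigma$ are coprime, because the ratios of $X,Y,Z$ cannot all be $p$-th powers on a curve. After rescaling $w$ we get $\x\times v=\x\times w^\sigma$, and we may take $v=w^\sigma$.

Put $T=w\times\partial w$, and suppose $T=0$. For each $j$, the triple $((w\times\partial_iw)_j)_i$ is then orthogonal to $v$, and also to $\x$ by Euler's formula. So it is a polynomial multiple of $\x\times v$. Its degree is $2e-1<b+1$, so it vanishes for every $j$, a contradiction. Hence $T\ne0$. Since $X,Y,Z$ are linearly independent over the $p$-th powers, $\x\cdot T^\sigma$ is a nonzero form, of degree $1+\sigma(2e-1+b)\le(\sigma+2)b$.

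If $\sigma<\nu$, then $z^{\nu/\sigma}\cdot w=0$ implies $z^{\nu/\sigma}\cdot\partial w=0$ on $C$. So $T$ is a multiple of $z^{\nu/\sigma}$ on $C$, and $F$ divides $\x\cdot T^\sigma$.
\end{proof}

A subfield now appears, in much the same way as in the theory of small blocking sets \cite{szi2}.

\begin{lemma}\label{lines}
Let $v=w^\sigma$ be as in Lemma~\ref{power}, and let $\F_s=\F_\sigma\cap\F_q$. At most $b+1$ invariant lines pass through a point, and there are at most $(s+4)b$ invariant lines in all.
\end{lemma}

\begin{proof}
Two invariant lines meet at an $\F_q$-rational singular point $P$ of $v$. Take $P=(0,0,1)$. The invariant lines through $P$ divide the nonzero form $Xw_1^\sigma-Yw_0^\sigma$, which proves the first assertion.

Let $k_P\ge1$ be the smaller of the multiplicities of $w_0$ and $w_1$ at $P$. These lines also divide the initial form of $xw_1^\sigma-yw_0^\sigma$ at $P$, which has degree $\sigma k_P+1$. If $k_P=1$ and there are at least three such lines, move three of them to $x=0$, $y=0$ and $x=y$. The initial form is a combination of $x^{\sigma+1}$, $x^\sigma y$, $xy^\sigma$ and $y^{\sigma+1}$, so it becomes a multiple of $xy^\sigma-x^\sigma y$. Thus at most $s+1$ invariant lines pass through a point with $k_P=1$.

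Let $J$ be a nonzero entry of some $w\times\partial_iw$. It has degree $2e-1$, and multiplicity at least $k_P-1$ at $P$. We may assume that some invariant line $l$ is not contained in $J=0$, since otherwise there are fewer than $b$ invariant lines. Then $\sum k_P\le2(2e-1)$, where the sum is over the points of $l$ with $k_P\ge2$. Also, $l$ contains at most $b+1$ singular points. So the number of invariant lines is at most
\[
1+s(b+1)+2\sigma(2e-1)\le(s+4)b. \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{T1}}
For $t=1$ the assertion follows from (\ref{first}). That $D_s$ attains the bound is checked in Section~\ref{Sec_ex}.

\begin{setup}
In this section $C$ is absolutely irreducible, $2\le d\le q-2$, and $a\le\sqrt t$.
\end{setup}

We must show that either $C$ is Hermitian, or $a=\sqrt t$ and $C$ is equivalent to some $D_s$.

\step{I} \emph{We have $1<a\le\nu$ and $t\le\nu^2\le q$.}

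Since $t\ge2$, (\ref{first}) gives $a>1$. It also gives $a^2\le a+\nu(a-1)$, that is, $(a-1)(a-\nu)\le0$. So $a\le\nu$, and then $t\le\nu^2$. In particular $\nu>1$ is a power of $p$.

If $\nu^2>q$, then $\nu^2\ge2q$. Using $\nu+1\le d\le q-2$, we get
\[
(q\nu-1)^2>q^2(2q-2)\ge q^2(q+\nu+1)>(q-\nu-1)(q+\nu+1)^2 .
\]
Thus $\varphi(\nu)^2>q-\nu-1\ge t$, contrary to (\ref{second}).

\step{II} \emph{If $q=\nu^2$, then $C$ is Hermitian.}

Write $d=\nu+1+j$ and $a=\nu-1+\xi$. From $\nu-1\le a\le\sqrt{q-d}\le\nu-d/(2\nu)$ we obtain $d\le2\nu-1$ and $0\le d\xi\le\nu/2$. By Proposition~\ref{genusprop}, $d\xi-u$ is a multiple of $\nu$, so $u\ge d\xi$. Eliminating $g$ from (\ref{genus}) and (\ref{ihara}) gives
\[
d\bigl((\nu+1)^3-3\nu j-(3\nu^2+\nu+1)\xi\bigr)+(3\nu^2-\nu-1)u\le(\nu+1)^4 .
\]
Hence
\[
j(\nu+1)^3\le3\nu jd+2(\nu+1)d\xi\le3\nu(2\nu-1)j+\nu(\nu+1).
\]
If $j\ge1$, this implies $\nu^3-4\nu^2+5\nu+1\le0$, which is false. So $d=\sqrt q+1$. A Frobenius nonclassical curve of this degree is Hermitian \cite[Corollary~3.2]{bh}.

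\step{III} \emph{If $q=2\nu^2$, then $q=8$, $a=\sqrt t$, and $C$ is equivalent to $D_2$.}

Suppose first that $\nu\ge4$. Put $\eta=\nu-a$. By (\ref{second}),
\[
0\le\eta\le\frac{\nu^2+\nu+1}{2\nu^2+\nu+1}\le\eta_1:=\frac12+\frac1{4(\nu-1)} .
\]
Eliminate $g$ from (\ref{genus}) and (\ref{ihara}), and drop a nonnegative multiple of $u$ on the left. This gives
\begin{equation}\label{step3}
d\Bigl(t-\nu a+\frac{3\nu}2+2-\frac a{4\nu}\Bigr)<\nu^3+2\nu^2+2\nu+2 .
\end{equation}
By (\ref{first}), $d\ge\nu^2+(\nu+1)\eta$. We also have $t\ge a^2$, $a\le\nu$ and $\eta^2\ge\eta-\frac14$. So the left side of (\ref{step3}) is at least
\[
\bigl(\nu^2+(\nu+1)\eta\bigr)\Bigl(\frac{3(\nu+1)}2-(\nu-1)\eta\Bigr).
\]
This is a concave function of $\eta$. It equals $\frac32\nu^2(\nu+1)$ at $0$, and it is at least $(\nu^2+\frac{\nu+1}2)(\nu+\frac74)$ at $\eta_1$. For $\nu\ge4$ both numbers exceed the right side of (\ref{step3}), a contradiction.

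So $\nu=2$, $q=8$ and $4\le d\le6$. By Proposition~\ref{basic},
\[
d(8-\sqrt{8-d})\le N_8(C)\le\min\{d(d+14)/3,\ 73d/11\}.
\]
No integer satisfies this for $d=5$ or $6$. For $d=4$ we get $N_8(C)=24$, so $a=2=\sqrt t$. A singular irreducible quartic has at most $9+4\sqrt8+3<24$ points, so $C$ is nonsingular. By \cite[Proposition~1.1 and Section~3]{top}, $D_2$ is the only curve of genus $3$ over $\F_8$ with more than $22$ points.

\step{IV} \emph{If $q\ge3\nu^2$, then $F\mid\Delta_v$ for a vector field $v=w^\nu$ with $w$ linear.}

Here $a\ge\varphi(\nu)>\nu-\frac12$ and $d\ge q-\nu^2\ge2\nu^2$. If $\nu=2$, then even $d\ge12$. It follows that $\nu+2\le(d-2)/2$ and
\[
Q(\nu+2)\le\nu^2+5\nu+7-2d<0 .
\]
Lemma~\ref{existence} gives a vector field $v$ of degree $b\in\{\nu,\nu+1\}$. Since $3b<d$, Lemma~\ref{power} applies. So $p\mid b$, which forces $b=\nu$. If $\sigma<\nu$, then $\nu\ge4$ and $d\le(\nu/2+2)\nu\le\nu^2$, which is false. Hence $\sigma=\nu$.

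\step{V} \emph{If $q\ge3\nu^2$, then $a=\sqrt t$ and $C$ is equivalent to $D_\nu$.}

The components of $\Delta_v=0$ other than $C$ have total degree $t+\nu+1<2\nu^2$. Suppose one of them, $\Gamma$, is not a line. By Lemma~\ref{components}, $a(\Gamma)\le\nu$. If $\nu(\Gamma)\le\nu$, then (\ref{first}) gives $\deg\Gamma\ge q-\nu^2\ge2\nu^2$. If $\nu(\Gamma)>\nu$, then (\ref{second}) gives $a(\Gamma)\ge\varphi(2\nu)>\nu$. Both are impossible.

So $v$ has exactly $t+\nu+1$ invariant lines. As $t\ge a^2>\nu^2-\nu$, there are at least $\nu^2+2>\nu+2$ of them. At most $\nu+1$ are concurrent, so we can find four with no three concurrent. Choose coordinates over $\F_q$ in which these are $X=0$, $Y=0$, $Z=0$ and $X+Y+Z=0$. The entries of $v$ are linear combinations of $X^\nu,Y^\nu,Z^\nu$, so the invariance of these four lines forces $v$ to be a constant multiple of $\x^\nu$.

The invariant lines of $\x^\nu$ are the lines over $\F_s=\F_\nu\cap\F_q$. From $s^2+s+1\ge\nu^2+2$ we get $s=\nu$. Thus $q=\nu^m$ with $m\ge3$, and $t=\nu^2$. The product of the equations of the $\F_\nu$-lines is the Moore determinant $\det(\x,\x^\nu,\x^{\nu^2})$, so $C=D_\nu$. Finally (\ref{first}) gives $a\ge\nu=\sqrt t$.

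Since $q/\nu^2$ is a positive integer, Steps~II--V cover all cases. \qed

\section{The proofs of Theorems~\ref{T2} and~\ref{T3}}
Let $C$ be absolutely irreducible with $2\le d\le q-1$. By (\ref{first}), $a\ge1$. Any power of $p$ exceeding $\rho$ is at least $q/\rho$, and $\rho^2\le q$ gives
\begin{equation}\label{large}
\varphi(q/\rho)=\frac{q^2-\rho}{q\rho+q+\rho}\ge\frac{q-1}{\rho+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\nu\le\rho$, then (\ref{first}) gives $t\le a+\rho(a-1)$, as required. If $\nu>\rho$, then $d>\rho$, so $t+\rho\le q-1$. Now apply (\ref{second}) and (\ref{large}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume that $a<A_q$ and $t>(r+9)a$. By (\ref{first}), $\nu+1>10$, so $\nu\ge11$. Put
\[
(\nu_0,B)=\begin{cases}(\rho/2,\ \rho-2)&\text{if $q$ is a square,}\\
(\rho,\ 2q/(5\rho))&\text{otherwise.}\end{cases}
\]
In the second case $A_q=q/(3\rho)$, so $A_q<B$ in both cases. By (\ref{second}) and (\ref{large}), any absolutely irreducible curve $\Gamma$ with $2\le\deg\Gamma\le q$ and $a(\Gamma)\le B$ has $\nu(\Gamma)\le\nu_0$. In particular $\nu_0\ge11$, so $q\ge121$ and $a\ge\varphi(11)\ge10$. Moreover $t<(\nu_0+1)A_q<q/2$, so $d>q/2>11a$.

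\step{I} \emph{We have $F\mid\Delta_v$ for a vector field of degree $b$ with $a\le b\le\min\{B,6a/5\}$ and $Q(b)\ge0$.}

If $q$ is a square, take $\beta=\lfloor a\rfloor+3\le\rho-1$. Then $Q(\beta)<q-2d<0$, and Lemma~\ref{existence} gives $b\le\lfloor a\rfloor+2$. Otherwise take $\beta=6a/5<B$. Then $Q(\beta)<0$, because $d>11a$ and $a\ge10$.

\step{II} \emph{All other components of $\Delta_v=0$ are lines.}

Let $\Gamma\ne C$ be a component that is not a line. Then $a(\Gamma)\le b\le B$ and $d+\deg\Gamma\le q+b+1$. Applying (\ref{first}) to both curves, we get
\[
q-b-1\le t(C)+t(\Gamma)\le2b+2\nu_0(b-1).
\]
So $(2\nu_0+3)B\ge q+2\nu_0-1$. But the left side equals $q+2\nu_0-6$ if $q$ is a square, and is less than $q$ otherwise.

\step{III} \emph{The contradiction.}

By Step~II there are $t+b+1$ invariant lines. As $3b<d$, Lemmas~\ref{power} and~\ref{lines} give $t<(s+3)b$ for a subfield $\F_s$ of $\F_q$ with $s\le b\le B$. This bound on $s$ forces $[\F_q:\F_s]\ge3$. Hence $s\le r$, $s\le\nu_0$, and $sb\le\nu_0B<q/2<d$. From $Q(b)\ge0$ we obtain
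\[
s(b-a)\le\frac{s(b^2+b+1)}d<2b .
\]
Therefore $t<sa+5b\le(r+6)a$, contrary to our assumption.
\end{proof}

\section{Examples}\label{Sec_ex}
We first list curves that attain or approach the bounds.

\begin{itemize}
\item \emph{Degree $q-s^2$, where $q=s^m$ and $m\ge3$.} The invariant lines of $v=\x^s$ are the $\F_s$-lines. By Lemma~\ref{components}, $D_s$ has no linear component and $N_q(D_s)\ge(q-s^2)(q-s)$. Its degree is not $\sqrt q+1$, so (\ref{main}) applies and is an equality. This finishes the proof of Theorem~\ref{T1}.

\item \emph{Degree $q-s^j$, where $q=s^m$ and $2\le j<m$.} Write $\F_q=\F_s(\theta)$, and let $W$ be the $\F_s$-span of $1,\theta,\dots,\theta^{j-2}$. Then $\lambda W\subset W$ only for $\lambda\in\F_s$. Put $R(x)=\prod_{c\in W}(x-c)$, and let $v$ be the homogenization of $(R(x),R(y),0)$, of degree $s^{j-1}$. Its invariant lines are $Z=0$, $x=c$ and $y=\lambda x+c$, with $c\in W$ and $\lambda\in\F_s$. Removing them from $\Delta_v=0$ leaves a curve without linear components, with $t=s^j$ and $a\le t/s$. So the denominator $r+9$ in Theorem~\ref{T3} cannot in general be lowered below $r$.

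\item \emph{Unions of Hermitian and generalized Hermitian curves.} For square $q$, consider the curves $y^\rho+y=x^{\rho+1}+c$ with $c\in\F_\rho$. Each has degree $\rho+1$ and $q\rho$ affine points. For odd $n\ge3$, put $T(y)=y+y^p+\dots+y^{q/p}$, and let $f$ be the remainder of $T(x^{\rho+1})$ modulo $x^q-x$. The curves $T(y)=f(x)+c$ with $c\in\F_p$, of the type studied in \cite{bc}, have degree $\rho^2+\rho$ and $q\rho^2$ affine points.

In both families the members are disjoint in the affine plane, so any union of them has $a\le q/(\rho+1)$. In these degrees the lower bound for $a$ in Theorem~\ref{T2} is thus best possible up to the factor $1-d/q$. The term $A_q$ in Theorem~\ref{T3} is within an additive constant $3$ of $q/(\rho+1)$ if $q$ is a square, and within a factor $3$ otherwise.
\end{itemize}

The same method settles the first degree below those treated in \cite{hk2}.

\begin{proposition}\label{qminus2}
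For $q\ge16$, the maximum of $N_q(C)$ over curves of degree $q-2$ containing no $\F_q$-line is $(q-2)^2+1$.
\end{proposition}

\begin{proof}
Put $h(x)=(x^q-x)/(x^2-x)$, and consider the curves
\begin{equation}\label{last}
\beta h(x)=\alpha h(y)\qquad(\alpha,\beta\in\F_q^\times).
\end{equation}
We have $h(0)=1$, $h(1)=-1$, and $h=0$ elsewhere on $\F_q$. If $\alpha=\pm\beta$, then $x=y$ or $x+y=1$ is a component. Otherwise the rational points are those of $(\F_q\setminus\{0,1\})^2$ and one point at infinity, so the curve contains no $\F_q$-line. It remains to show that every curve of degree $q-2$ with $a<2$ is equivalent to one of the form (\ref{last}).

By Theorem~\ref{T1}, and since $\sqrt q-1\ge3$, every curve with $t\ge4$ has $a\ge2$. Together with Proposition~\ref{conj}, this shows that $C$ is absolutely irreducible. As $Q(3)=13-d(3-a)<0$ and $a>1$, Lemma~\ref{existence} gives a vector field $v$ of degree $2$. The other components of $\Delta_v=0$ have total degree $5$ and satisfy $a(\Gamma)\le2$. By Theorem~\ref{T1} they are five lines.

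Each of these lines contains at most three singular points of $v$, and at most three of the lines are concurrent. So each line passes through a triple point, and there are two triple points on a common line. We may therefore take the lines to be $Z=0$, $x=0$, $x=1$, $y=0$ and $y=1$. Their invariance gives $v=(\alpha X(X-Z),\,\beta Y(Y-Z),\,0)$ modulo $\x$, so $C$ is the curve (\ref{last}).
\end{proof}

\end{document}
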